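\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}

\title[Cubic threefolds in arbitrary characteristic]{Automorphism groups of smooth cubic threefolds in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

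\begin{abstract}
We determine the groups acting faithfully on smooth cubic threefolds over an algebraically closed field of any characteristic. In characteristic $2$ they are the subgroups of $\PSU(5,2)$, and in characteristic $3$ there are six maximal ones. In odd characteristic, a single cubic threefold fails to lift to characteristic zero with its automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed, of characteristic $p\ge0$. Our aim is to find all groups of automorphisms of smooth cubic threefolds $X\subset\P^4$ over $k$. By Matsumura and Monsky \cite{MM63}, $\Aut(X)$ is a finite subgroup of $\PGL(5,k)$. Over $\mathbb C$, Wei and Yu \cite{WY20} proved that the groups which occur are the subgroups of
\begin{gather*}
G_1=C_3^4\rtimes S_5,\qquad G_2=((C_3^2\rtimes C_3)\rtimes C_4)\times S_3,\qquad G_3=C_{24},\\
G_4=C_{16},\qquad G_5=\PSL(2,11),\qquad G_6=C_3\times S_5.
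\end{gather*}
Fu, Wang and Zheng \cite{FWZ26} refined this to a list of $40$ families with their full automorphism groups, again for $p=0$ (see also \cite{Ad78}, \cite{GL11}, \cite{YYZ24}). For $p>0$, cubic surfaces were treated by Dolgachev and Duncan \cite{DD19}. We know of no published classification for threefolds (for related work, see \cite{Pa15}, \cite{Ci24}). We give one for every $p$; explicit cubics realizing the groups are in Section \ref{s:ex}.

\begin{theorem}[Theorem \ref{main}]\label{intro}
A finite group acts faithfully on some smooth cubic threefold over $k$ exactly when it embeds in one of the groups listed for $p$ below.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}
\hline
$p$ & maximal groups\\
\hline
$2$ & $\PSU(5,2)$\\
$3$ & $\PSL(2,11)$, $S_5$, $S_3\wr C_2$, $C_3\times S_4$, $S_3\times C_4$, $C_3\rtimes C_{16}$\\
$5$ & $G_1,G_2,G_3,G_4,G_5$\\
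$11$ & $G_1,G_2,G_3,G_4,G_6$\\
all other $p$ & $G_1,G_2,G_3,G_4,G_5,G_6$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

When the field is allowed to vary, only two maximal groups remain.

\begin{corollary}\label{two}
A finite group acts faithfully on a smooth cubic threefold over some field if and only if it embeds in $\PSU(5,2)$ or in $C_3\rtimes C_{16}$.
\end{corollary}

In odd characteristic we also control the actions.

\begin{theorem}\label{liftmain}
Let $p$ be odd, and let $X$ be a smooth cubic threefold. The pair $(X,\Aut(X))$ lifts to characteristic zero unless $p=3$ and $X$ is isomorphic to
\[x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^3=0.\]
In that case $\Aut(X)\cong C_3\rtimes C_{16}$, and the pair does not lift.
\end{theorem}

The substance lies in $p=2$ and $p=3$, since a lemma on Jordan blocks quickly reduces $p\ge5$ to \cite{WY20}. For $p=3$, cubics with a transvection are put in normal form. For the others, traces on the middle cohomology show that a Sylow $3$-subgroup has order at most $9$. For $p=2$, the third derivative of the equation is an alternating form. According to its type, we either bound the group directly or deform the cubic to the Fermat cubic without losing the group.

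Critical points in characteristic $3$ and the differential structure in characteristic $2$ were used for surfaces in \cite{DD19}, whose Theorem 1.2 is the model for Theorem \ref{liftmain}. The Frobenius forms of Section \ref{s:two} are Cheng's $2$-bic forms \cite{Ch23}, and we borrow his Hermitian vectors. We rely on the theorem of Wei and Yu, but on no further computer calculation. We do not decide which subgroups of the listed groups are full automorphism groups when $p>0$.

\section{Notation and conventions}

Put $V=k^5$. For a form $F$, we write $dF_x$ for its differential at $x$ and $D_uF$ for its derivative along $u$. A vector $x\ne0$ is \emph{critical} if $dF_x=0$. A cubic form is \emph{smooth} if it vanishes at none of its critical vectors. For $p\ne3$ this means that it has no critical vectors.

The groups $C_n$, $D_{2n}$, $S_n$, $A_n$ are cyclic, dihedral, symmetric and alternating, and $C_3\rtimes C_{16}$ is the non-abelian semidirect product. The unitary groups $\SU(n,2)\subset\GU(n,2)$ lie in $\GL(n,\mathbb F_4)$. Recall that $\SU(2,2)\cong S_3$ and $\SU(5,2)\cong\PSU(5,2)$.

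For $p>0$, let $\cO$ be the ring of Witt vectors of $k$. For $H\subset\Aut(X)$, the pair $(X,H)$ \emph{lifts} if it is the special fibre of a smooth cubic threefold with $H$-action over a complete discrete valuation ring of characteristic zero with residue field $k$.

\section{Examples and main theorem}\label{s:ex}

\begin{example}\label{ex0}
In characteristic zero, $G_i$ acts faithfully on the following cubic $X_i$ \cite[Section 3]{WY20}. The equation stays smooth for the indicated primes.
\[
\begin{array}{lll}
X_1: & x_1^3+x_2^3+x_3^3+x_4^3+x_5^3=0, & p\ne3;\\
X_2: & x_1^3+x_2^3+x_3^3+3(\sqrt3-1)x_1x_2x_3+x_4^3+x_5^3=0, & p\ne3;\\
X_3: & x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^3+x_5^3=0, & p\ne2,3;\\
X_4: & x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^3=0, & p\ne2;\\
X_5: & x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^2x_1=0, & p\ne11;\\
X_6: & x_1^3+\dots+x_6^3=x_1+\dots+x_5=0, & p\ne3,5.
\end{array}
\]
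This follows from the Jacobian criterion. For $X_2$, use $(\sqrt3-1)^3+1=3\sqrt3(2-\sqrt3)$. At a critical vector of the Klein cubic $X_5$, the monomials $m_i=x_i^2x_{i+1}$ are nonzero and $m_{i-1}=-2m_i$. Hence $p\mid33$, and for $p=3$ the form has value $5m_1\ne0$ there.
\end{example}

\begin{example}\label{ex2}
For $p=2$, the equation of $X_1$ is the standard Hermitian form. Its stabilizer is $\GU(5,2)$, so $\Aut(X_1)=\PSU(5,2)$.
\end{example}

\begin{example}\label{ex3}
Let $p=3$.

(1) On $X_4$, the group $G_4$ and the map $x_5\mapsto x_5+\sqrt{-1}\,x_4$ generate $C_3\rtimes C_{16}$.

(2) Let $F=x_5^3-x_5x_4^2+x_4(x_1^2+x_2^2+x_3^2)+x_1x_2x_3$. Its only critical point is $(0:0:0:0:1)$. The map $x_5\mapsto x_5+x_4$ and the permutations and even sign changes of $x_1,x_2,x_3$ generate $C_3\times S_4$.

(3) Let $F=e_3-e_1e_2+e_1^3$, with $e_j$ the elementary symmetric polynomials in five variables, so that $S_5$ acts. Since $\partial F/\partial x_i=x_i^2-e_1^2$, the critical points are $(1:1:1:1:1)$ and the permutations of $(1:1:1:-1:-1)$.

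(4) Let $M\subset k^6$ be the hyperplane $x_1+x_2+x_3=x_4+x_5+x_6$, and call the common value $s$. The group $S_3\wr C_2$ preserves $F=x_1x_2x_3+x_4x_5x_6+s^3$ on $M$. The critical points are the orbits of $(1:0:0:1:0:0)$ and of $(1:1:1:i:i:i)$, where $i^2=-1$.

(5) Let $F=x_1x_2x_3+s^3+sx_4^2+x_4x_5^2$, with $s=x_1+x_2+x_3$. The permutations of $x_1,x_2,x_3$ and $\operatorname{diag}(1,1,1,-1,i)$ generate $S_3\times C_4$. The critical points are the orbits of $(1:0:0:0:0)$ and $(1:1:1:i:0)$.

In (2)--(5), $F$ is nonzero at each critical point, so it is smooth.
\end{example}

\begin{theorem}\label{main}
For a finite group $H$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ embeds in one of the groups listed for $p$ in Theorem \ref{intro};
\item[(ii)] $H$ acts faithfully on a smooth cubic threefold over $k$.
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{s:proof}.

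\section{Smoothness and liftability}

We begin with two known results. The first passes from $\mathbb C$ to other fields by the Lefschetz principle.

\begin{theorem}[{\cite[Theorem 1.1]{WY20}}]\label{WY}
Theorem \ref{main} holds for $p=0$.
\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`emes 1.6 and 1.7]{Be13}}]\label{sep}
Let $\mathcal H$ be the $\mathbb Z$-scheme of smooth cubics in $\P^4$. The stack $[\mathcal H/\PGL_5]$ is separated and Deligne--Mumford. Equivalently, the action map $\PGL_5\times\mathcal H\to\mathcal H\times\mathcal H$ is finite and unramified.
\end{theorem}

Thus, for a smooth cubic threefold over a discrete valuation ring, automorphisms of the geometric generic fibre extend after a finite extension, and their reduction is injective. In particular, $G_i\subset\Aut(X_i)$ for all primes indicated in Example \ref{ex0}.

From now on, $X$ is a smooth cubic threefold with equation $F$. The next lemma provides an $F$-lifting in the sense of Oguiso and Yu \cite{OY19}; over $\mathbb C$ its existence is proved in \cite{WY20}.

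\begin{lemma}
The group $G=\{g\in\GL(V): F\circ g=F,\ \det(g)^{16}=1\}$ maps isomorphically onto $\Aut(X)$.
\end{lemma}

\begin{proof}
The stabilizer of $F$ surjects onto $\Aut(X)$ with kernel $\mu_3(k)$. The divided discriminant $\Delta$ is nonzero on smooth forms, and $\Delta(F\circ g)=\det(g)^{48}\Delta(F)$ \cite{De12}. So $\det^{16}$ maps the stabilizer to $\mu_3(k)$. On scalars it is the automorphism $\zeta\mapsto\zeta^{80}$.
\end{proof}

\emph{For the rest of the paper, $G$ denotes this group.}

The following observation is a variant of arguments in \cite{GL11}.

\begin{lemma}\label{eig}
Let $g\in G$ be semisimple, with eigenspaces $V_\lambda$. If $\lambda^3\ne1$, then $\dim V_{\lambda^{-2}}\ge\dim V_\lambda$. In particular, if $g$ has $2$-power order, no eigenspace is larger than $V_1$.
\end{lemma}

\begin{proof}
For $x\in V_\lambda$ we have $F(x)=0$, and $dF_x$ vanishes on $V_\mu$ unless $\mu=\lambda^{-2}$. So the $\dim V_{\lambda^{-2}}$ quadratic equations $dF_x|_{V_{\lambda^{-2}}}=0$ have no nonzero solution in $V_\lambda$. The last assertion follows by iteration.
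\end{proof}

\begin{lemma}\label{unip}
Let $p$ be odd, and let $g\in G$ be unipotent with largest Jordan block of size $m$. If $m$ is not a power of $p$, then $dF_v=0$ for all $v\in(g-1)^{m-1}V$.
\end{lemma}

\begin{proof}
Let $T\colon V^{\otimes3}\to k$ be the third derivative of $F$, so that $T(v,v,\cdot)=2\,dF_v$. Let $g_i=1+s_i$ be $g$ acting on the $i$-th factor. The polynomials $r$ in the $g_i$ with $T\circ r=0$ form an ideal. It contains $g_1g_2-g_3^{-1}$, hence also
\[(g_1g_2-1)^m=(s_1+s_2+s_1s_2)^m.\]
This element of $k[s_1,s_2]/(s_1^m,s_2^m)$ is nonzero, because some $\binom mj$ with $0<j<m$ is prime to $p$. Every nonzero ideal of that ring contains $s_1^{m-1}s_2^{m-1}$. Hence $T(v,v,\cdot)=0$.
\end{proof}

\begin{lemma}\label{lift}
Let $p>0$, let $H\subset G$, and let $P$ be a Sylow $p$-subgroup of $H$. The pair $(X,H)$ lifts in each of the following cases.
\begin{enumerate}
\item $V$ is the reduction of an $\cO H$-lattice, and every $P$-invariant cubic form on $V$ lifts to a $P$-invariant form on this lattice.
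\item $P$ permutes a basis of $V$; for example, $P=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a $P$-invariant lift of $F$ and average it over the cosets of $P$. The result reduces to $F$, so it is smooth.

(2) We use the standard lifting of summands of permutation modules \cite{Sc73}. The module $V$ is a direct summand of the permutation module $k[\Omega]=\operatorname{Ind}_P^HV$. Every $H$-endomorphism of $k[\Omega]$ lifts to $\cO[\Omega]$. Hence the projection onto $V$ lifts to an idempotent, whose image lifts $V$. A $P$-invariant form on $V$ pulls back to a combination of orbit sums of monomials on $k[\Omega]$. Lift it, restrict to the summand, and apply (1).
\end{proof}

\section{Sylow $p$-subgroups, $p$ odd}

Let $\chi(g)$ be the trace of $g\in G$ on the $10$-dimensional space $H^3(X,\mathbb Q_l)$, where $l\ne p$. For each subgroup $P$, the sum $\sum_{g\in P}\chi(g)$ is divisible by $|P|$.

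By smooth proper base change, the trace is constant in a family of smooth cubics with an automorphism over a connected base, also in mixed characteristic. The smooth forms invariant under a given matrix are open in a vector space. So $\chi(g)$ depends only on the conjugacy class of $g$ in $\GL(V)$, and not on $F$. In characteristic zero, the Lefschetz formula gives $\chi(g)=4-e(X^g)$, where $e$ is the Euler number.

\begin{theorem}\label{big}
Let $p\ge5$. If $p$ divides $|G|$, then $p=5$, and a Sylow $5$-subgroup has order $5$ and is generated by a single Jordan block. In all cases $(X,G)$ lifts.
\end{theorem}

\begin{proof}
There are no critical vectors. By Lemma \ref{unip}, a unipotent element $g\ne1$ therefore exists only for $p=5$, and it is a single block. So it is conjugate to a cyclic permutation of the coordinates. On the complex Fermat cubic this permutation has four fixed points, whence $\chi(g)=0$. The order of a Sylow $5$-subgroup thus divides $10$. Now apply Lemma \ref{lift}(2).
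\end{proof}

In the rest of this section $p=3$. A \emph{transvection} is a unipotent $g$ such that $g-1$ has rank one.

\begin{proposition}\label{transv}
Suppose that $G$ contains a transvection. Then $G$ embeds in $C_3\times S_4$ or in $C_3\rtimes C_{16}$. Moreover, either $(X,G)$ lifts, or $X\cong X_4$ and $G\cong C_3\rtimes C_{16}$.
\end{proposition}

\begin{proof}
Choose coordinates $z,t,y_1,y_2,y_3$ in which the transvection is $z\mapsto z+t$. Its invariant ring is $k[z^3-zt^2,t,y]$, and $X$ is not a cone. After scaling, and a substitution $z\mapsto z+L(y)+\gamma t$, we have
\[F=z^3-zt^2+tQ(y)+C(y).\]
The critical vectors are given by $t=Q(y)=0$ and $dC_y=0$. If there were a solution with $y\ne0$, a suitable $z$ would give a singular point. Hence $Q$ vanishes at no critical point of $C$. In particular $C$ has no line of critical points.

The only critical point of $F$ is spanned by $v=(1,0,0,0,0)$. As $F(v)\ne0$, the group $G$ fixes $v$ and $D_vF=-t^2$. So each $g\in G$ has the form
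\[t\mapsto\varepsilon t,\qquad y\mapsto Ay+tu,\qquad z\mapsto z+L(y)+\gamma t,\]
with $\varepsilon=\pm1$. The coefficients of $t^0$ and $t^1$ give
\begin{equation}\label{coef}
C(Ay)+L(y)^3=C(y),\qquad \varepsilon Q(Ay)+(D_uC)(Ay)=Q(y).
\end{equation}
If $u=0$, the other coefficients give $L=0$ and $\gamma\in\mathbb F_3$.

We next normalize $C$ modulo cubes of linear forms. It has a critical point: otherwise its partial derivatives would be a regular sequence of quadrics with the linear syzygy $\sum y_i\,\partial C/\partial y_i=0$. Placing this point at $(0:0:1)$ gives $C\equiv y_3q(y_1,y_2)+c(y_1,y_2)$. The binary form $c$ also has a critical point, so $q=0$ would give a critical line. We may thus take $q=y_1y_2$ or $q=y_2^2$, and absorb multiples of $q$ into $y_3$. Since $y_3y_2^2$ has a critical line, we arrive at the two cases below.

Let $J$ be the span of the three partial derivatives of $C$. The substitution $y\mapsto y+tu$, followed by a new normalization of $z$, changes $C$ by a cube and $Q$ by an arbitrary element of $J$.

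\emph{Case (a): $C\equiv cy_1y_2y_3$, $c\ne0$.} Here $J=\langle y_1y_2,y_1y_3,y_2y_3\rangle$, and we can arrange $Q=y_1^2+y_2^2+y_3^2$. The matrix $A$ permutes the three critical points of $C$, so it is monomial. By \eqref{coef}, $u=0$, and the nonzero entries of $A$ have square $\varepsilon$ and product $1$. Thus $\varepsilon=1$ and $G\subset C_3\times S_4$.

\emph{Case (b): $C\equiv y_3y_2^2+y_2y_1^2$.} Here $J=\langle y_1y_2,\ y_2^2,\ y_1^2-y_2y_3\rangle$. A matrix preserving $C$ modulo cubes fixes the critical point $(0:0:1)$, hence also the line spanned by $\partial C/\partial y_3=y_2^2$. Comparing coefficients shows that it is a product of $\operatorname{diag}(\alpha,\alpha^{-2},\alpha^4)$ and
\[y_1\mapsto y_1+ay_2,\qquad y_2\mapsto y_2,\qquad y_3\mapsto y_3+ay_1+by_2.\]
All these matrices do preserve $C$ modulo cubes. Modulo $J$, the second one sends $y_3^2$ to $y_3^2+2ay_1y_3+(a^2+2b)y_1^2$. As $Q(0,0,1)\ne0$, we can arrange $Q=y_3^2$. Then \eqref{coef} gives $a=b=0$, $u=0$ and $\alpha^8=\varepsilon$. Thus $G\subset C_3\rtimes C_{16}$.

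If $\varepsilon=-1$ occurs, then $\alpha$ has order $16$. In that case $C$ contains no $y_i^3$, so $X\cong X_4$ and $G=C_3\rtimes C_{16}$.

Otherwise, in both cases, $G=C_3\times H$, where $H$ consists of monomial matrices in $y$ preserving $Q$ and $C$. Lift $H$, $Q$ and $C$ by Teichm\"uller representatives. Let $\zeta$ be a primitive cube root of unity and $\pi=\zeta-1$. As in \cite{SOS89}, the form $((t+\pi z)^3-t^3)/\pi^3$ over $\cO[\zeta]$ lifts $z^3-zt^2$. It is invariant under $z\mapsto\zeta z+t$, which has order $3$. Hence $(X,G)$ lifts.
\end{proof}

We say that an element of order $3$, or the subgroup it generates, has \emph{type A} if its Jordan type is $(3,1,1)$, and \emph{type B} if its Jordan type is $(3,2)$.

\begin{theorem}\label{sylow3}
Suppose that $G$ contains no transvection. Then every element of order $3$ has type A or B, and a Sylow $3$-subgroup is $1$, $C_3$ or $C_3^2$. In the last case it has two subgroups of each type.
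\end{theorem}

\begin{proof}
Jordan type $(2,2,1)$ does not occur: Lemma \ref{unip} would give a line of critical points, and this line meets $X$. An element of type $(5)$ has a cube of type $(2,2,1)$, and the cube of an element of type $(4,1)$ is a transvection. So all nontrivial $3$-elements have type A or B.

We compute their traces. In characteristic zero, if $g\in G$ has order $3$, then $F$ is smooth on each eigenspace. Eigenspaces of dimension $1,2,3$ therefore contribute $0,3,0$ to $e(X^g)$. The $3$-cycle in Example \ref{ex3}(5) has type A and is defined over $\mathbb Z$, with complex eigenspaces of dimensions $3,1,1$. So $\chi=4$ on type A.

An element of order $3$ of $\PSL(2,11)$ has trace $-1$ in the two complex irreducible representations of degree $5$. Its eigenspaces have dimensions $1,2,2$, so $\chi=-2$ on the Klein cubic. Its reduction modulo $3$ is then not of type A. It is not a transvection, by Proposition \ref{transv}. Hence $\chi=-2$ on type B.

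If a group $C_3^2\subset G$ has $a$ subgroups of type A, then $9$ divides $10+8a-4(4-a)$. So $a=2$.

It remains to exclude the two groups of order $27$ and exponent $3$. The non-abelian one contains a $C_3^2$ three of whose subgroups of order $3$ are conjugate, contrary to $a=2$. The group $C_3^3$ has $13$ subgroups of order $9$, and each subgroup of order $3$ lies in four of them. It would have $26/4$ subgroups of type A, which is absurd.
\end{proof}

\section{Solvable and non-solvable groups in characteristic $3$}

\emph{In this section $p=3$, the group $G$ contains no transvection, and $P$ is a Sylow $3$-subgroup.}

We collect three facts.

\begin{enumerate}
\item[(F1)] By Lemma \ref{lift}(2) and Theorem \ref{WY}, a subgroup of order prime to $3$ embeds in $S_5$, $C_4\times C_2$, $C_{16}$ or $\PSL(2,11)$. So each $2$-subgroup embeds in $D_8$, $C_4\times C_2$ or $C_{16}$, and $|G|$ divides $2^4\cdot3^2\cdot5\cdot11$.
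\item[(F2)] There is no element of order $10$, $15$ or $33$. Order $10$ is excluded by (F1). A semisimple element commuting with an element of order $3$ has an eigenspace of dimension at least $3$. By Lemma \ref{eig}, elements of order $5$ or $11$ have five distinct eigenvalues.
\item[(F3)] Let $D\cong C_2^2$ be a subgroup on which some element of order $3$ acts nontrivially by conjugation. The three nontrivial characters of $D$ have the same multiplicity in $V$. So each occurs once, and $\dim V^D=2$.
\end{enumerate}

\begin{proposition}\label{eleven}
If $11$ divides $|G|$, then $G\cong\PSL(2,11)$.
\end{proposition}

\begin{proof}
By Lemma \ref{eig}, an element of order $11$ is conjugate to $\operatorname{diag}(\lambda,\lambda^9,\lambda^4,\lambda^3,\lambda^5)$. Its invariant cubic monomials are those of $X_5$, and smoothness requires all five. So $X\cong X_5$ and $G\supset\PSL(2,11)$. By (F1), $|G|$ divides $72\cdot55$. By (F2), the normalizer of a Sylow $11$-subgroup has order prime to $3$, so its order is $55$ by (F1). Its index divides $72$, exceeds $1$, and is $1$ modulo $11$. Hence the index is $12$.
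\end{proof}

\begin{theorem}\label{solv}
Suppose that $G$ is solvable and $P\ne1$. If $|P|=3$, then $G$ embeds in $S_4$ or $S_3\times C_4$. If $|P|=9$, then $G$ embeds in $S_3\wr C_2$.
\end{theorem}

\begin{proof}
Groups of order $15$ or $45$ have elements of order $15$. So Hall's theorem, (F2) and Proposition \ref{eleven} show that $|G|=2^a3^b$.

Let $D$ be the largest normal $2$-subgroup. If $P$ acts nontrivially on $D$, then $D\cong C_2^2$ by (F1). By (F3), no element of order $3$ centralizes $D$, since no isotypic component can contain a block of size $3$. Thus $D$ is its own centralizer, and $|P|=3$. The Frattini argument gives $G=D\rtimes N_G(P)\subset S_4$.

Otherwise $P$ centralizes the Fitting subgroup, hence lies in it. So $G=P\rtimes S$ with $S$ a $2$-group. Let $S_0$ be the centralizer of $P$ in $S$. By Lemma \ref{eig}, any eigenvalue of an element of $S$ with multiplicity at least $3$ equals $1$.

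\emph{Case (a): $|P|=9$.} Suppose that $s\in S_0$ is an involution. Its eigenspace $V_{-1}$ has dimension at most $2$, so elements of type A act trivially on it. They generate $P$. But an element of type B has no trivial direct summand. Hence $S_0=1$. The group $S$ permutes the two subgroups of type A, so it lies in the monomial subgroup $D_8\subset\GL(2,\mathbb F_3)$. Thus $G\subset C_3^2\rtimes D_8=S_3\wr C_2$.

In the remaining cases let $P=\langle g\rangle$ and $N=g-g^{-1}$. Then $N$ has the same Jordan type as $g-1$, and $sNs^{-1}=\pm N$ for $s\in S$.

\emph{Case (b): $g$ has type B.} A nontrivial $s\in S_0$ has eigenvalues $1,1,1,\lambda,\lambda$, and $\lambda=-1$ by Lemma \ref{eig}. So every such $s$ acts as $-1$ on the line $\ker N/N^2V$. Hence $|S_0|\le2$, and $G$ is one of $C_3$, $C_6$, $S_3$, $S_3\times C_2$, $C_3\rtimes C_4$. All of these lie in $S_3\times C_4$.

\emph{Case (c): $g$ has type A.} Choose an $S$-eigenvector $u$ with $N^2u\ne0$, and an $S$-stable complement $Y$ of $kN^2u$ in $\ker N$. Then $V=U\oplus Y$ as a $G$-module, where $U=\langle u,Nu,N^2u\rangle$. The group $S_0$ is scalar on $U$, hence trivial on $U$ and faithful on $Y$. As $G/S_0\subset S_3$, it suffices to show that the image of $S$ in $\GL(Y)$ is cyclic of order at most $4$.

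For $y\in Y$, the form $dF_y$ is $g$-invariant, so it kills $Nu$ and $N^2u$. If $F|_Y$ were zero, a nonzero solution of $dF_y(u)=0$ would be singular. So $F|_Y$ is a nonzero binary cubic. The $2$-group $S$ fixes one of its roots, and hence acts on $Y$ by two characters $\alpha,\beta$. Some cubic monomial is invariant, so up to order $\alpha=1$ or $\beta=\alpha^{-2}$. The image is therefore cyclic.

Suppose that $s\in S$ has an eigenvalue $\lambda$ of order at least $8$. Its eigenvalues on $U$ are $\pm1$, because $s^2\in S_0$. By Lemma \ref{eig}, its eigenvalues on $Y$ are $\lambda$ and $\lambda^{-2}$. If $y$ is an eigenvector for $\lambda^{-2}$, then $F(y)=0$ and $dF_y|_Y=0$. So $dF_y(u)\ne0$, and $su=\lambda^4u=-u$. Then also $sN^2u=-N^2u$, and $\dim V_{-1}>\dim V_1$. This contradicts Lemma \ref{eig}.
\end{proof}

\begin{theorem}\label{nonsolv}
If $G$ is not solvable, then it is $A_5$, $S_5$ or $\PSL(2,11)$.
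\end{theorem}

\begin{proof}
We may assume that $11\nmid|G|$. The Sylow $2$-subgroups are not cyclic, so $|G|$ divides $360$. Thus either $G\cong A_6$, or the solvable radical $R$ has order dividing $6$ and $G/R$ is $A_5$ or $S_5$. In the second case an element of order $5$ centralizes $R$, and $R=1$ by (F2).

Suppose that $G\cong A_6$. By Theorem \ref{sylow3} it has an element $g$ of type A. Every element of order $3$ in $A_6$ lies in a subgroup isomorphic to $A_4$, so (F3) applies to a subgroup $D$ normalized by $g$. In suitable coordinates $g$ permutes the three nontrivial $D$-eigencoordinates $y_1,y_2,y_3$ cyclically. Being of type A, it fixes the coordinates $z_1,z_2$ of $V^D$. Hence
\[F=cy_1y_2y_3+(y_1^2+y_2^2+y_3^2)L(z)+E(z).\]
The exchange of $y_1$ and $y_2$ then lies in $G$ and has determinant $-1$. This is impossible, since $A_6$ is perfect.
\end{proof}

\begin{theorem}\label{lift3}
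The pair $(X,G)$ lifts.
\end{theorem}

\begin{proof}
If $P$ is trivial or of type A, use Lemma \ref{lift}(2). In the other two cases we verify Lemma \ref{lift}(1).

\emph{Case (a): $P=\langle g\rangle$ has type B.} We lift $V$ as one lifts endotrivial modules \cite{Al01}. Let $J_n$ denote the Jordan block of size $n$. Since $J_3$ is free and $J_2\otimes J_2=J_3\oplus J_1$, the summand $\mathfrak{sl}(V)$ of $V\otimes V^*$ is free over $kP$. So $H^2(G,\mathfrak{sl}(V))=0$. This group contains the obstructions to lifting $V$ to $\cO$ with Teichm\"uller determinant, so a lift exists.

On this lift the two primitive cube roots of unity are eigenvalues of $g$ with equal multiplicity, as they are conjugate over $\cO[1/3]$. The eigenvalue $1$ has multiplicity at most $\dim V^g=2$. So the multiplicities are $1,2,2$, and the invariant cubic forms are a saturated sublattice of rank $1+4+4+4=13$.

Over $k$, grade the cubic forms by their degree in the three variables permuted by $g$. The pieces of degree $1$ and $2$ are free $kP$-modules. The invariants in degrees $0,1,2,3$ have dimensions $2,3,4,4$, with sum $13$. Hence they all lift.

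\emph{Case (b): $|P|=9$.} For $g$ of type A, write $(g-1)^2x=f(x)v$. We claim that $dF_v$ is a nonzero multiple of $f$. Indeed, let $g$ permute $x_1,x_2,x_3$, so that $v=(1,1,1,0,0)$ and $f=x_1+x_2+x_3$. Every orbit sum of cubic monomials other than $x_1x_2x_3$ vanishes at $v$ together with its differential. So $x_1x_2x_3$ occurs in $F$, which proves the claim.

Let $g_1,g_2$ be generators of $P$ of type A. Put $N_i=g_i-1$ and $N_i^2x=f_i(x)v_i$. If $v_1,v_2$ were proportional, then so would be $f_1,f_2$. Both $N_i$ would map $\ker f_1$ into $kv_1$, and $g_1g_2-1$ would have rank at most $2$. But $g_1g_2$ has type B. So $v_1,v_2$ are independent.

On the plane $N_1V$, the nilpotent map $N_2$ commutes with $N_1\ne0$, so it is a multiple of $N_1$. Thus $N_1N_2$ is a multiple of $N_1^2$, and likewise of $N_2^2$. Hence $N_1N_2=0$. If $f_1(u)f_2(u)\ne0$, then $u,N_1u,N_2u,v_1,v_2$ is a basis of $V$. So $V\cong kP/(N_1N_2)$.

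The module $M$ of Example \ref{ex3}(4) has the same presentation, with the $D_8$-invariant generator $(1,0,0,1,0,0)$. By Theorems \ref{solv} and \ref{nonsolv}, $G=P\rtimes S$ with $S\subset D_8$. Choosing a generator of $V$ which is an $S$-eigenvector, we see that $V$ is $M$ twisted by a character of $S$. It therefore lifts to a twist of the corresponding hyperplane in $\cO^6$.

Finally, $k[M]=k[x_1,x_2,x_3]\otimes_{k[s]}k[x_4,x_5,x_6]$. The two factors and their rings of invariants are flat over $k[s]$. So $k[M]^P$ is the tensor product of these rings of invariants. Every $P$-invariant form on $M$ is thus the restriction of one on $k^6$, and it lifts.
\end{proof}

\section{Groups in characteristic $2$}\label{s:two}

In this section $p=2$, so $G\subset\SL(V)$. We prove the following.

\begin{theorem}\label{char2}
The group $G$ embeds in $\SU(5,2)$.
\end{theorem}

Put $h(x,y)=dF_x(y)$, which is quadratic in $x$ and linear in $y$. Then
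\begin{gather*}
h(x,x)=F(x),\qquad F(x+y)=F(x)+F(y)+h(x,y)+h(y,x),\\
h(x+x',y)=h(x,y)+h(x',y)+\omega(x,x',y),
\end{gather*}
where $\omega$, the third derivative of $F$, is an alternating trilinear form. For $x\ne0$, smoothness gives $h(x,\cdot)\ne0$. It also gives $h(\cdot,x)\ne0$, because four quadrics in $\P^4$ have a common zero.

On a subspace where $\omega$ vanishes, such as any plane, we have $F=\sum a_{ij}x_i^2x_j$ and $h(x,y)=\sum a_{ij}x_i^2y_j$. We call such a cubic a \emph{Frobenius form}. The left and right kernels of $h$ then have the same dimension, and the form is smooth exactly when they vanish. By Lang's theorem \cite{La56}, a smooth Frobenius form in $n$ variables is equivalent to $\sum x_i^3$, with stabilizer $\GU(n,2)$.

This proves Theorem \ref{char2} if $\omega=0$. Otherwise, since $\Lambda^3V^*\cong\Lambda^2V$ up to a character, there are coordinates in which
\[\omega=t\wedge(x_1\wedge x_2+x_3\wedge x_4)\qquad\text{or}\qquad\omega=x_1\wedge x_2\wedge x_3.\]
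These cases are treated in Propositions \ref{rank4} and \ref{rank2}.

\begin{lemma}\label{small}
The groups $\SU(4,2)$ and $C_2^4\times C_3$, and all groups of order dividing $12$, embed in $\SU(5,2)$.
\end{lemma}

\begin{proof}
We have $\GU(4,2)=\SU(4,2)\times C_3\subset\SU(5,2)$. The pointwise stabilizer of a totally isotropic plane in $\SU(4,2)$ is $C_2^4$. A group of order dividing $12$ embeds in $C_3\times S_4\subset\GU(4,2)$ or in $S_3\times C_4\subset\SU(2,2)\times\SU(3,2)$.
\end{proof}

\begin{proposition}\label{rank4}
If $\omega=t\wedge(x_1\wedge x_2+x_3\wedge x_4)$, then $G$ embeds in $\SU(4,2)$ or $|G|$ divides $12$.
\end{proposition}

\begin{proof}
The hyperplane $W=\ker t$ is determined by $\omega$, and $\omega|_W=0$. Choose $o$ with $t(o)=1$. The symplectic form $\beta=\omega(o,\cdot,\cdot)$ on $W$ does not depend on $o$. If $g\in G$ multiplies $t$ by $\lambda$, it multiplies $\beta$ by $\lambda^{-1}$, and $\det g=\lambda^{-1}$. So $G$ preserves $t$ and $\beta$.

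In this proof all forms are restricted to $W$. Put $Q=h(\cdot,o)$ and $L=h(o,\cdot)$. The quadratic form $Q$ has polar form $\beta$. For $g\in G$ write $g^{-1}o=o+u$. Invariance of $h$ gives, for $x\in W$,
\begin{equation}\label{QL}
Q(gx)+Q(x)=h(x,u),\qquad L(gx)+L(x)=h(u,x)+\beta(u,x).
\end{equation}
If $g$ lies in the kernel $G_0$ of the action on $W$, then
\begin{equation}\label{ker}
h(\cdot,u)=0,\qquad h(u,\cdot)=\beta(u,\cdot).
\end{equation}
So if $h$ is nondegenerate on $W$, then $G_0=1$ and $G\subset\SU(4,2)$.

Suppose that $h$ is degenerate on $W$. By smoothness, $Q$ has no nontrivial zero on the left kernel. This kernel is therefore a line $kw$, and we take $Q(w)=1$. By \eqref{QL}, $G$ fixes $w$. Let $kv$ be the right kernel. By \eqref{ker}, $|G_0|\le2$, and $G_0=1$ if $kv=kw$.

Let $H$ be a Sylow subgroup of odd order. The space $W^H$ is symplectic and contains $w$. So $\dim V^H\ge3$, and $H$ embeds in $\SL(2,k)$. By Lemma \ref{eig}, an element with eigenvalues $1,1,1,\nu,\nu^{-1}$ has $\nu^3=1$. Thus $H$ is a diagonalizable group of exponent dividing $3$, and $|H|$ divides $3$.

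It remains to show that a Sylow $2$-subgroup $S$ has order at most $4$. It fixes $v$ and $w$. Let $\bar S$ be its image in $\GL(W)$, and put $f=\beta(w,\cdot)$. The symbol $\perp$ refers to $\beta$.

\smallskip
\emph{Case (a): $kv\ne kw$.} We show that $|\bar S|\le2$. Put $\Pi=\langle v,w\rangle$, $a=h(v,\cdot)$ and $b^2=h(\cdot,w)$. The linear forms $a,b$ are nonzero and $S$-invariant.

If $h(v,w)\ne0$, then $\ker a\cap\ker b$ is an $S$-stable complement of $\Pi$. It is orthogonal to $\Pi$ on both sides for $h$, so $h$ is nondegenerate on it. Thus $\bar S\subset\SU(2,2)\cong S_3$. We may therefore assume $h(v,w)=0$, so that $a$ and $b$ vanish on $\Pi$.

Suppose that $\beta(v,w)\ne0$. Then $W=\Pi\oplus\Pi^\perp$. A nontrivial element of $\bar S$ has the form $x\mapsto x+a(x)e$, with $0\ne e\in\Pi^\perp$. Invariance of $h$ shows that $h(e,\cdot)$ vanishes on $\ker a$. So it is a multiple of $h(v,\cdot)$, which forces $e\in\Pi$. Hence $\bar S=1$.

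Suppose that $\beta(v,w)=0$, and put $f'=\beta(v,\cdot)$. Each $g\in S$ is trivial on $W/\Pi\cong\Pi^*$, so $gx=x+A(x)v+B(x)w$. Invariance of $h$ reads $A(x)^2a(y)=b(x)^2B(y)$. Hence $A=sb$ and $B=s^2a$ for some $s\in k$. Invariance of $\beta$ reads
\[s\,b\wedge f'+s^2\,a\wedge f=0.\]
This has at most two solutions $s$, unless $b\in kf'$ and $a\in kf$. In that event, \eqref{QL} with $x=v$ gives $a(u)=f'(u)=0$, so $u\in\Pi$. Choose $x$ with $b(x)=0$ and $a(x)=1$. Then $h(x,u)=0$, and \eqref{QL} gives $s^4+s^2f(x)=0$. Again there are at most two solutions.

\smallskip
\emph{Case (b): $kv=kw$.} Now $S=\bar S$, and $h$ is nondegenerate on $W/kw$. Taking $x=w$ in \eqref{QL} gives $f(u)=0$. Replacing $o$ by $o+x$ changes $L(w)$ by $f(x)$, so we may assume $L(w)=0$.

Choose $e,e'\in W$ with $h(e,\cdot)=f$ and $h(\cdot,e')=f^2$. Both are unique and nonzero modulo $kw$. Put $\Pi=\langle w,e\rangle$. For $g\in S$ we have $ge=e+cw$, and \eqref{QL} gives $c^2+cf(e)=0$.

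If $f(e)\ne0$, then $W=\Pi\oplus\Pi^\perp$. Since $h(e,\Pi^\perp)=0$, the form $h$ is nondegenerate on $\Pi^\perp$. So $S\subset C_2\times\SU(2,2)$, and $|S|\le4$.

If $f(e)=0$, then $S$ fixes the Lagrangian plane $\Pi$ pointwise. So $gx=x+A(x)e+B(x)w$, and $g\mapsto(A,B)$ is an injective homomorphism. Invariance of $h$ reads $A(x)^2f(y)=h(x,e)A(y)$. A nonzero $A$ must thus equal $sf$, where $h(\cdot,e)=sf^2$. So $A$ takes at most two values, and only the value $0$ unless $e'\in\Pi$.

Consider the elements with $A=0$. Invariance of $\beta$ gives $B=\gamma f$. Put $\sigma=\gamma^2+\gamma$. The first equation in \eqref{QL} gives $u\in\sigma e'+kw$, and the second gives
\[\sigma^2h(e',\cdot)+\sigma\beta(e',\cdot)\in kf.\]
As $\beta(e',\cdot)\notin kf$, there are at most two values of $\sigma$. If $e'\in\Pi$, then $h(e',\cdot)\in kf$, and only $\sigma=0$ occurs. Each $\sigma$ comes from two values of $\gamma$. So $|S|\le4$, whether or not $e'\in\Pi$.
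\end{proof}

From now on $\omega=x_1\wedge x_2\wedge x_3$. Let $K$ be its kernel, a plane. The group $G$ has determinant $1$ on $V/K$, hence also on $K$. For $z\in K$, define linear forms $a_z,b_z$ on $V$ by
\[a_z=h(z,\cdot),\qquad b_z^2=h(\cdot,z).\]
The maps $z\mapsto a_z$ and $z\mapsto b_z$ are additive, injective and $G$-equivariant, with $a_{cz}=c^2a_z$ and $b_{cz}=c^{1/2}b_z$. Let $K_0$ be the span of all $z\in K$ such that
\begin{equation}\label{herm}
a_z=b_z\qquad\text{and}\qquad a_z|_K=0.
\end{equation}
It is $G$-stable. If $z\ne0$, $a_z|_K=0$ and $a_z\in kb_z$, then a nonzero multiple of $z$ satisfies \eqref{herm}.

\begin{lemma}\label{deform}
If $K_0\ne0$, then $G$ embeds in $\SU(5,2)$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_r$ of $K_0$ satisfying \eqref{herm}, and put $t_i=a_{e_i}$. The subspace $V_0=\{t_1=\dots=t_r=0\}$ is $G$-stable and contains $K$. Choose coordinates $(z,y,t)$ such that $K_0=\{y=t=0\}$ and $z_i$ is dual to $e_i$. There are $5-2r$ variables $y$. Then
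\[F=F_0+E,\qquad F_0=\sum_{i=1}^r(z_i^2t_i+z_it_i^2)+C(y),\]
where $E$ lies in the ideal $I=(t_1,\dots,t_r)$ of $k[y,t]$.

For any cubic $E'\in I$, the form $F_0+E'$ is smooth if and only if $C$ is. Indeed, at a critical vector the $z$-derivatives give $t=0$, the $y$-derivatives give $dC_y=0$, and the $t$-derivatives determine $z$. As $\dim V_0/K\le2$, the form $\omega$ vanishes on $V_0$. So $C$, and hence $F_0$, is a smooth Frobenius form.

Let $R$ be the unipotent radical of the stabilizer of the flag $K_0\subset V_0\subset V$. Put $\Gamma=RG$. This is a smooth closed subgroup of $\SL(V)$ of dimension $r(10-3r)$. It preserves $\omega$, since $R$ is unipotent and stabilizes $K$.

Let $\cA$ be the affine space of cubic forms $F_0+E'$, with $E'\in I$, whose third derivative is $c\,\omega$ for some $c\in k$. It contains $F_0$ and $F$, and it is stable under $R$. The block-diagonal part of an element of $G$ preserves $C$ and the two pairings given by $h$ between $K_0$ and $V/V_0$. So it preserves $F_0$. Hence $\cA$ is stable under $\Gamma$.

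The map $c\colon\cA\to\mathbb A^1$ is surjective, affine-linear and $\Gamma$-invariant. Its fibres are translates of the space of Frobenius forms in $I$, whose dimension is
\[(5-r)^2-(5-2r)^2=r(10-3r)=\dim\Gamma.\]
Consider the morphism
\[\Gamma\times\cA\longrightarrow\cA\times_{\mathbb A^1}\cA,\qquad(\gamma,F')\longmapsto(F'\circ\gamma,F').\]
It is finite and unramified by Theorem \ref{sep}, because the scheme of linear isomorphisms of forms is a $\mu_3$-torsor over the scheme of projective isomorphisms. Source and target are smooth of the same dimension, so it is finite \'etale.

Restricting to the diagonal, we see that the stabilizers $\Gamma_{F'}$ form a finite \'etale group scheme over the connected space $\cA$. Therefore $G\subset\Gamma_F\cong\Gamma_{F_0}\subset\SU(5,2)$.
\end{proof}

\begin{proposition}\label{rank2}
If $\omega=x_1\wedge x_2\wedge x_3$, then $G$ embeds in $\SU(5,2)$.
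\end{proposition}

\begin{proof}
By Lemma \ref{deform} we may assume $K_0=0$. We divide according to $h|_K$.

\smallskip
\emph{Case (a): $h|_K$ is nondegenerate.} The subspace $U=\{x:h(K,x)=0\}$ is a $G$-stable complement of $K$. The form $F|_U$ is smooth. Indeed, if $x\in U$ were critical for it, we could choose $z\in K$ with $h(z,\cdot)=h(x,\cdot)$ on $K$, and $x+z$ would be critical for $F$.

Put $F|_U$ in Hesse form $x_1^3+x_2^3+x_3^3+\mu x_1x_2x_3$. We have $\mu\ne0$, as $\omega|_U\ne0$. The $j$-invariant $\mu^{12}/(\mu^3+1)^3$ is nonzero, so the curve has exactly $18$ projective automorphisms. The stabilizer of $F|_U$ therefore consists of monomial matrices whose nonzero entries are cube roots of unity. So $G$ preserves the smooth Frobenius form $F|_K+x_1^3+x_2^3+x_3^3$.

\smallskip
\emph{Case (b): $h|_K$ has rank one, with left kernel $kw$ and right kernel $kv\ne kw$.} Then $h(v,w)\ne0$. If $gv=\nu v$ and $gw=\lambda w$, then $\nu^2\lambda=\nu\lambda=1$. So $G$ fixes $K$ pointwise. It acts faithfully, with determinant $1$, on the complement $U=\ker a_v\cap\ker b_w$. It fixes the nonzero forms $a=a_w$ and $b=b_v$, which vanish on $K$.

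If $a,b$ are independent, complete them to coordinates $a,b,y$ on $U$. Then $G$ acts by $y\mapsto y+m(a,b)$, with $m$ linear. The form $F|_U$ contains the monomial $aby$, so it has degree $1$, $2$ or $3$ in $y$ over $k(a,b)$. It takes the same value at all $y=m$. Hence $|G|\le3$.

If $a,b$ are proportional, let $Y=U\cap\ker a$. Then $h(Y,K)=0$. Suppose that $0\ne x\in Y$ and $h(x,Y)=0$. Then $h(x,\cdot)$ is a multiple of $a$, so some $x+cw$ is critical, which is impossible. Thus $h$ is nondegenerate on $Y$. If $g$ is trivial on $Y$, then $(g-1)U\subset Y$ and $h(Y,(g-1)U)=0$, so $g=1$. Hence $G\subset\SU(2,2)$. In both situations Lemma \ref{small} applies.

\smallskip
\emph{Case (c): $h|_K$ has rank one, and both kernels equal $kw$.} The forms $a=a_w$ and $b=b_w$ vanish on $K$. They are independent, because $K_0=0$. Put $Y=\ker a\cap\ker b$. Then $G$ preserves the complete flag
\[0\subset kw\subset K\subset Y\subset\ker a\subset V.\]
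If $gw=\lambda w$, then $g$ acts on $K/kw$ by $\lambda^{-1}$. Since $F$ induces a nonzero form there, $\lambda^3=1$. Thus $g$ multiplies $a$ by $\lambda^{-2}=\lambda$ and $b$ by $\lambda^{-1/2}=\lambda$, and it acts on $Y/K$ by $\lambda$. Therefore $G=S\rtimes H$, where $S$ is the subgroup of unipotent elements and $|H|$ divides $3$.

We claim that $S$ is trivial on $Y$. The form $h$ descends to the plane $Y/kw$. There $S$ fixes a vector $z\in K/kw$ with $h(z,z)\ne0$, and it preserves the complementary line $\ker h(z,\cdot)$. So each $g\in S$ acts on $Y$ by $gx=x+B(x)w$, with $B(w)=0$.

Choose $o_1,o_2\in V$ dual to $a,b$, and write $go_i=o_i+u_i$ with $u_i\in Y$. The form $\omega$ vanishes when two arguments lie in $Y$. Hence invariance of $h(x,o_i)$ and $h(o_i,x)$ gives, for $x\in Y$,
\[h(x,u_1)=B(x)^2,\quad h(x,u_2)=0,\quad h(u_1,x)=0,\quad h(u_2,x)=B(x).\]
It follows that $B(u_1)=B(u_2)=0$. If $B\ne0$, then $u_1\notin kw$, so $u_2\in\ker B=\langle w,u_1\rangle$. This gives $B=h(u_2,\cdot)|_Y=0$ after all, and the claim follows.

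Let $Y_0$ be the right kernel of $h|_Y$. Then $\dim Y_0\le2$ and $F|_{Y_0}=0$. By the claim and invariance of $h$, each element of $S$ is $1+N$ with $N\in\Hom(V/Y,Y_0)$. So $S$ is elementary abelian. Within this space, of dimension at most $4$, the finite set $S$ is defined by the identity $h(x,Nx)+h(Nx,x)=0$. These equations have degree at most $2$ in $N$, so $|S|\le16$ by B\'ezout's theorem.

A nontrivial element of $H$ has an eigenvector $z\in K$ with eigenvalue $\lambda^{-1}$. It acts by $\lambda$ on the complement $\ker a_z$, which contains $Y_0$, and also on $V/Y$. So it commutes with $S$. Thus $G\subset C_2^4\times C_3$, and Lemma \ref{small} applies.

\smallskip
\emph{Case (d): $h|_K=0$.} The forms $a_z$ and the forms $b_z$ fill two planes in $(V/K)^*$. If the planes coincided, the rule $b_{\phi(z)}=a_z$ would define a bijective $4$-semilinear map $\phi$ of $K$. By Lang's theorem it would have a nonzero fixed vector, contrary to $K_0=0$.

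So the planes meet in a line, spanned by $f=a_w=b_v$. The vectors $v,w$ are independent, again because $K_0=0$. Each $g\in G$ satisfies $gw=\lambda w$ and $gv=\lambda^{-1}v$. It multiplies the basis $f,a_v,b_w$ of $(V/K)^*$ by $\lambda^{-2},\lambda^2,\lambda^{-1/2}$. So $\lambda=1$, and $gx=x+A(x)w+B(x)v$ with $A,B\in(V/K)^*$. Invariance of $h$ reads
\[A(x)^2f(y)+B(x)^2a_v(y)+b_w(x)^2A(y)+f(x)^2B(y)=0.\]
Taking $y\in\ker f\cap\ker a_v$ shows that $A,B\in\langle f,a_v\rangle$. Taking $x\in\ker f\cap\ker b_w$ shows that $A,B\in\langle f,b_w\rangle$. So $A,B\in kf$, and the identity then forces $A=B=0$. Hence $G=1$.
\end{proof}

Lemma \ref{small} and Propositions \ref{rank4} and \ref{rank2} prove Theorem \ref{char2}.

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed groups act on smooth cubics by Examples \ref{ex0}--\ref{ex3} and Theorem \ref{sep}. So (i) implies (ii). Conversely, let $H\subset G=\Aut(X)$. The case $p=0$ is Theorem \ref{WY}, and $p=2$ is Theorem \ref{char2}.

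Let $p=3$. If $G$ contains a transvection, use Proposition \ref{transv}. Otherwise use (F1) when $3\nmid|G|$, and Theorems \ref{solv} and \ref{nonsolv} when $3$ divides $|G|$. None of the six groups embeds in another, as their orders and Sylow $2$-subgroups show, the two groups of order $72$ being non-isomorphic.

Let $p\ge5$. By Theorems \ref{big} and \ref{WY}, $H$ embeds in some $G_i$. Two cases need a further argument.

If $p=11$ and $H\subset G_5$, then $11\nmid|H|$ by Theorem \ref{big}. So $H$ lies in a maximal subgroup $A_5$ or $D_{12}$ of $G_5$. Both embed in $S_5\subset G_1$.

Let $p=5$ and $H\subset G_6=C_3\times S_5$. A semisimple matrix commuting with a single Jordan block is scalar, so $G$ has no element of order $15$. If $5$ divides $|H|$, then $H$ therefore meets the central $C_3$ trivially and embeds in $S_5$. Otherwise its image in $S_5$ is intransitive, and $H$ lies in $C_3\times S_4$ or $C_3\times S_3\times S_2$. All three groups embed in $G_1$.
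\end{proof}

\begin{proof}[Proof of Theorem \ref{liftmain}]
Combine Theorem \ref{big}, Proposition \ref{transv} and Theorem \ref{lift3}. For $p=3$ we have $\Aut(X_4)=C_3\rtimes C_{16}$, by Example \ref{ex3}(1) and Proposition \ref{transv}. This group embeds in no $G_i$, since only $G_4$ has an element of order $16$. So the pair does not lift.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
Both groups occur, and we may pass to an algebraic closure. The groups $G_1,G_2,G_5,G_6$ act in characteristic $2$ by Example \ref{ex0} and Theorem \ref{sep}, so they embed in $\PSU(5,2)$. The groups $G_3$ and $G_4$ lie in $C_3\rtimes C_{16}$. The assertion now follows from Theorems \ref{WY}, \ref{liftmain} and \ref{char2}.
\end{proof}

\end{document}
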